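# Spinning scalarised black holes with arbitrarily large scalar charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of asymptotically flat, spinning, scalarised black holes (SBHs) in scalar-Gauss-Bonnet gravity, with full backreaction and far from the onset of scalarisation. The coupling saturates at field values of order $\beta^{-1/2}$, with $\beta$ large, and the solutions reach masses of order $\lambda/\beta$, where $\lambda$ is the Gauss-Bonnet length. They are weakly coupled and have more entropy than Kerr black holes of equal mass and angular momentum. To leading order their scalar charge $Q$ is independent of the spin. For the Gaussian coupling the construction covers spins up to $3/5$. For a modulated rational coupling it covers every subextremal spin, and $Q/M$ can be made arbitrarily large while the metric tends to Kerr. We also prove that, near extremality, the Gaussian coupling forces the charge of nodeless, weakly coupled, nearly Kerr solutions to vanish as $\beta\to\infty$. Spin selection therefore holds in the Gaussian model, but it is not universal.

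**Introduction.** Observations of black holes (BHs) test two different things. Shadows and accretion disks probe the geometry near the horizon, whereas binary inspirals also probe long range charges. How far does the first kind of information restrict the second?

Scalar-Gauss-Bonnet gravity is a natural setting for this question, since its vacuum BHs can scalarise spontaneously [1]. Cunha, Herdeiro and Radu [2] constructed spinning SBHs numerically, for a Gaussian coupling with $\beta=6$. They found that the spin $j=J/M^2$ raises the minimal mass and reduces deviations from Kerr to a few percent for $j\gtrsim0.5$. They expected this *spin selection effect* to be generic.

Later numerical work treated other couplings [3], spin-induced hair [4], the small mass limit [5] and test fields on Kerr [6]. Two studies are closest to ours. Staykov *et al.* [7] varied $\beta$ and found rapidly spinning SBHs with charges comparable to static ones. Rossi, Gualtieri and Sotiriou [8] studied the minimum mass and maximum charge that hyperbolicity allows for static BHs.

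In this letter we give an existence proof and a charge formula, both uniform down to $M\sim\lambda/\beta$. They show that weak coupling implies no coupling-independent bound on $Q/M$, at any subextremal spin. Hairy BHs near Kerr were constructed rigorously, for a massive complex field of small amplitude, in [9]. We use the elliptic formulation of stationary gravity of [10] and Carter's linearised uniqueness argument [11]. The new ingredient is uniform control of a nonlinear scalar cloud much larger than the horizon.

**The model.** The action is
$$
\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-2(\partial\phi)^2+F\,\mathcal G\big],\qquad F=\lambda^2f(\phi),
$$
where $\mathcal G$ is the Gauss-Bonnet invariant. The field equations are [12]
$$
G_{\mu\nu}=2\partial_\mu\phi\partial_\nu\phi-g_{\mu\nu}(\partial\phi)^2-4P_{\mu\alpha\nu\beta}\nabla^\alpha\nabla^\beta F,\qquad \Box\phi=-\tfrac14\lambda^2f'\mathcal G. \tag{1}
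$$
Here $P$ is the divergence-free double dual of the Riemann tensor, with its sign chosen so that the two agree in vacuum.

Let $g_0$ be the Kerr metric with parameters $0\le a<m$, surface gravity $\kappa$ and horizon angular velocity $\Omega_H$. Outside the theorem statements we set $m=1$. In Boyer-Lindquist coordinates let $x=\cos\theta$, $\Sigma=r^2+a^2x^2$ and $\Delta=r^2-2r+a^2=(r-r_+)(r-r_-)$. Put $w=\mathcal G/48$ and $T=a^2x^2/r^2$. For Kerr, acting on functions of $(r,x)$,
$$
\Sigma\,\Box_0=D\equiv\partial_r\Delta\partial_r+\partial_x(1-x^2)\partial_x,\qquad
r^4\Sigma w_0=E(T)\equiv\frac{1-15T+15T^2-T^3}{(1+T)^5}. \tag{2}
$$

Call a real tensor field *admissible* if it is stationary, axisymmetric, and invariant under $(t,\varphi)\to(-t,-\varphi)$ and $\theta\to\pi-\theta$. Following [10], set
$$
r=r_++\varrho^2,\qquad \tau=i\kappa t,\qquad \tilde\varphi=\varphi-\Omega_Ht,
$$
and regard $(\varrho,\tau)$ as polar coordinates. Admissible tensors become complex tensors on $\mathcal M=\mathbb R^2\times S^2$, and $g_0$ is smooth there.

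Smooth admissible tensors are built from $\varrho\,d\varrho$, $\varrho^2d\tau$, $d\varrho^2+\varrho^2d\tau^2$ and tensors on $S^2$, with coefficients smooth in $\varrho^2$. They are therefore also smooth in the Kruskal coordinates $\varrho e^{\pm\kappa t}$. Thus, for small smooth admissible $h$, the metric $g=g_0+h$ has a regular axis and a regular bifurcate horizon, with the same $\kappa$ and $\Omega_H$ as $g_0$.

We take components on $\mathcal M$ for $r\le5$ and Cartesian components for $r\ge4$. The weighted Hölder norm $\|u\|_{n,s}$ bounds $r^{s+i}|\partial^iu|$ for $i\le n$, together with the correspondingly scaled $C^{1/2}$ seminorm of $\partial^nu$.

Let $W$ be the frame dragging function of Kerr. Replacing $d\varphi-Wdt$ by $d\tilde\varphi$ in $g_0$ gives a Riemannian metric $\hat g$ on $\mathcal M$. Since $W-\Omega_H=O(\varrho^2)$, the difference $g_0^{-1}-\hat g^{-1}$ is a sum of products of Killing vectors with smooth coefficients. On admissible tensors, derivatives along these vectors are of lower order. Wave operators of metrics near $g_0$ thus act as elliptic operators, even in the ergoregion. Elliptic estimates [13] apply, and so does the maximum principle for functions.

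**Coupling functions.** Write $\psi=\sqrt\beta\,\phi$ and $f=\beta^{-1}\int_0^\psi p$. We consider
$$
\text{(G)}\quad p=\psi e^{-\psi^2},\qquad\qquad
\text{(M)}\quad p=\frac{\psi\cos^2[\nu\ln(1+\psi^2)]}{(1+\psi^2)^2},\quad \nu>0 .
$$
Coupling (G) is that of [2]. Coupling (M) tends uniformly, as $\nu\to0$, to the rational coupling $\phi^2/[2(1+\beta\phi^2)]$, cf. [14]. In both cases $f$ is analytic, even, bounded and increasing in $|\phi|$, with $f''(0)=1$. Hence Kerr has the same instability threshold in both models.

The scalar equation reads
$$
-\Box\psi=\ell^4w\,p(\psi),\qquad \ell^4=12\lambda^2 . \tag{3}
$$

**The domain of existence.** Define $Q=\lim_{r\to\infty}r\phi$ and $\epsilon=\lambda/(\beta m)$.

**Theorem 1.** *Fix $0\le a/m\le3/5$ for (G), or any $0\le a/m<1$ for (M). There are $\Lambda,\epsilon_0>0$, depending only on $a/m$ and $p$, with the following property. Whenever*
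$$
\frac1{\epsilon_0\beta}\le\frac m\lambda\le\frac1\Lambda ,
$$
*Eqs. (1) have a smooth, admissible, asymptotically flat BH solution with $\phi>0$ and the same $\kappa,\Omega_H$ as $g_0$. Moreover:*

*(i) $\|g-g_0\|_{2,1}=O(\epsilon)$, $\nabla F=O(\epsilon r)$, $M=m[1+O(\epsilon)]$ and $j=a/m+O(\epsilon)$. The principal part of the linearised equations is within $O(\sqrt\epsilon)$ of that of Einstein gravity with a minimally coupled scalar.*

*(ii) With $c_*>0$ a pure number, defined in Lemma 1,*
$$
\frac{Q^2}{M^2}=2\sqrt3\,\epsilon\,[1+O(\epsilon)+o(1)]\times
\begin{cases}c_*^2&\text{for (G)},\\ \sqrt{\ln(\lambda/m)}&\text{for (M)}.\end{cases} \tag{4}
$$
*Here $o(1)\to0$ as $\lambda/m\to\infty$, uniformly in $\beta$.*

*(iii) The Wald entropy satisfies*
$$
S-S_{\rm Kerr}(M,J)=4\pi\lambda^2f(\infty)\,[1+O(m/\lambda)]>0 .
$$

The last statement in (i) is weak coupling in the sense of [15]. Taking $\epsilon=(\ln\beta)^{-1/4}$ gives the following consequence.

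**Corollary.** *For (M) and any subextremal Kerr metric, there are entropically favoured SBHs whose metrics converge to it as $\beta\to\infty$, while $Q/M\to\infty$.*

The next four sections prove Theorem 1. The constants $c,C>0$ never depend on $\ell$ or $\beta$.

**The scalar cloud.** Far from the horizon $w\simeq r^{-6}$. In the variable $y=\ell/r$, Eq. (3) is then modelled by
$$
\Psi''+y^2p(\Psi)=0,\qquad\Psi(0)=0. \tag{5}
$$
We use a solution of (5) as an exact change of variable. Define
$$
\sigma=y\Psi',\qquad k=-y\Psi''/\Psi'=y^4p(\Psi)/\sigma .
$$

**Lemma 1.** *Fix $N\ge2$. For large $\ell$, Eq. (5) has a solution on $[0,N\ell]$ with $\Psi'>0$, and with $k\ge0$ bounded independently of $N$ and $\ell$. For $i=0,1,2$ it satisfies*
$$
\sigma^i|p^{(i)}(\Psi)|\le C\min\Big(\frac\sigma{y^4},\frac1{\sigma y^2}\Big),\qquad
\int_\Psi^\infty p\le\frac C{y^2},\qquad \Psi'\le C\Big(\frac\ell y\Big)^{1/4}. \tag{6}
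$$
*For fixed $v\in(0,N]$, $\Psi'(\ell v)/\Psi'(0)\to0$ as $\ell\to\infty$.*

*For (G), $\Psi$ is independent of $N$ and $\ell$, and $k\to1$ as $y\to\infty$. We put $c_*=\Psi'(0)$. For (M),*
$$
1\le\Psi'^4\le1+4\ln(N\ell/y),\qquad\sigma\le\Psi\le2\sigma,\qquad\Psi'(0)^4=[2+o(1)]\ln\ell. \tag{7}
$$

*Proof.* While shooting in $\Psi'(0)$ we set $p=0$ for negative argument, so that all solutions are concave.

*Case (G).* The slopes for which $\Psi'$ becomes negative form an open set. It contains all small slopes, by Sturm comparison.

As long as $\Psi'\ge q>0$ we have $\Psi\ge qy$. The slope lost beyond $y_0$ is then at most
$$
q^{-3}\int_{qy_0}^\infty t^2\sup_{s\ge t}p(s)\,dt .
$$
Hence the slopes with $\Psi'(\infty)>0$ also form an open set, which contains all large slopes. Fix a slope $c_*$ in neither of these disjoint sets. Then $\Psi'>0$ and $\Psi'(\infty)=0$, so $\int^\infty k\,dy/y=\infty$. Also $\Psi\to\infty$, since $\int y^2p(\Psi)\,dy$ is finite.

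Let $n=\sigma(2\Psi-1/\Psi)$, which is positive for large $y$. With a dot denoting $y\,d/dy$,
$$
\dot k=k(3+k-n),\qquad \dot n=n(1-k+en),\qquad e=\frac{2\Psi^2+1}{(2\Psi^2-1)^2}\to0 .
$$
The region $n\ge3k+5$ is forward invariant, because there
$$
\dot n-3\dot k=n+en^2+k(2n-3k-9)>0 .
$$
In it $\dot k\le-2k$, which would make $\int k\,dy/y$ finite. So $n<3k+5$. It follows that $\dot n<0$ whenever $n\ge16$ and $e\le1/6$. Thus $n$ is bounded.

Fix $\delta>0$ and take $y$ so large that $en<\delta/2$.

- The region $\{k>1+\delta,\ n<k+3\}$ is invariant, and in it $k$ blows up at finite $y$. Hence $k>1+\delta$ implies $n\ge4$, $\dot k\le0$ and $\dot n\le-\delta n/2$. So $k$ must fall to $1+\delta$ and cannot exceed it again.
- The region $\{k<1,\ n>k+3\}$ is invariant, and in it $k$ decays as a power of $y$. Hence $k<1-\delta$ implies $n\le4$, $\dot k\ge0$ and $\dot n\ge\delta n$. So $k$ must rise to $1-\delta$ and cannot drop below it again.

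Therefore $k\to1$.

Concavity and the bound on $n$ give $\sigma\le C\Psi/(1+\Psi^2)$, so $\sigma^i|p^{(i)}|\le Cp$. Now (6) follows from $y^4p=k\sigma$, $y^2\sigma p=k\Psi'^2$ and $\Psi'\le c_*$.

*Case (M).* By continuity, some initial slope gives $\Psi'(N\ell)=1$. Then $\Psi\ge\sigma\ge y$, and $p\le\Psi^{-3}$ gives $k\le\Psi'^{-4}\le1$. Equivalently, $-y(\Psi'^4)'\le4$, which proves the first bound in (7).

For $t<y$ the same inequality gives $\Psi'(t)\le\Psi'(y)[1+\Psi'(y)^{-4}\ln(y/t)]$. Integrating in $t$,
$$
1\le\Psi/\sigma\le1+\Psi'^{-4}. \tag{8}
$$
These bounds and $\psi^i|p^{(i)}|\le C\psi^{-3}$ imply (6).

Finally,
$$
\frac{d\,\Psi'^4}{d\Psi}=-4\Big(\frac\sigma\Psi\Big)^2\Psi^2p(\Psi),\qquad
\int_0^s\psi^2p\,d\psi=\tfrac12\ln s+O(1)\quad(s\ge1),
$$
and $N\ell\le\Psi(N\ell)\le2N\ell$. Thus $\Psi'(0)^4\le2\ln\ell+C$, and $\Psi'^4\ge\frac12\ln(\ell/\Psi)-C$ for $\Psi\ge1$. By (8), $\sigma/\Psi\to1$ uniformly on $1\le\Psi\le\ell/\ln\ell$. Integrating over this range gives the matching lower bound on $\Psi'(0)^4$. ∎

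**Barriers.** For $\psi=\Psi(\ell v)$ and any metric,
$$
-\Box\psi-\ell^4wp=\ell\Psi'\,\mathcal B[v],\qquad
\mathcal B[v]\equiv-\Box v+\frac{k(\ell v)}{v^3}\big(v^2|\nabla v|^2-w\big). \tag{9}
$$
The large parameter now enters only through the bounded function $k$.

Let $V_+=1/r$ and $V_-=1/r+r^{-3/2}$, and note that $DV_+=-2(r-a^2)/r^3<0$. Suppose $\|h\|_{2,1}\le\delta_0$, with $\delta_0$ small, and let $r_1$ be large. Then
$$
\begin{aligned}
&-\Box V_+\ge cr^{-4},&& w=w_0+O(\|h\|_{2,1}r^{-6})&&\text{everywhere},\\
&\Box V_->0,&& w=V_\pm^2|\nabla V_\pm|^2\,[1+O(\|h\|_{2,1}+r^{-1/2})]&&\text{for }r\ge r_1 .
\end{aligned} \tag{10}
$$
In particular, $1/2\le r^6w\le2$ for $r\ge r_1$.

**Lemma 2.** *For the spins in Theorem 1 there are $\delta_0,c_0,N>0$ with the following property. For large $\ell$ there is a smooth admissible $v_-$, with $c_0/r\le v_-\le v_+\equiv N/r$, such that $\mathcal B[v_-]\le0\le\mathcal B[v_+]$ for every admissible $h$ with $\|h\|_{2,1}\le\delta_0$.*

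*Proof.* Take $N$ large. For $r\ge r_1$, both terms of $\mathcal B[v_+]$ are nonnegative. For $r\le r_1$, we have $\mathcal B[v_+]\ge cN-CN^{-3}>0$.

*Case (G).* Let $v_-=\sqrt{3/4-4T}/r$ for $r\le r_2$ and $v_-=qV_-$ for $r\ge2r_2$, where $q=\sqrt3/2$. Join the two with a cutoff in $r/r_2$.

First set $h=0$ and $k=1$. Appendix A shows that $\mathcal B[v_-]<0$ for $r\le r_2$. In the joining region, $r^3\mathcal B[v_-]=q-q^{-3}+O(r_2^{-1/2})$, which is negative for large $r_2$. These strict inequalities hold on a compact set. They persist for small $\delta_0$ and large $\ell$, because $k(\ell v_-)\to1$ there. For $r\ge2r_2$, both terms of $\mathcal B[v_-]$ are nonpositive by (10).

*Case (M).* Fix $\delta>0$ with $2\nu\ln(1+2\delta)\le\pi/2$. Choose a smooth function $0<u(r)\le1+2\delta$ as follows.

- It equals $1$ for $r\le r_1$.
- It then equals $1+C_1e^{-1/(r-r_1)}$ until it exceeds $1+\delta$. For large $C_1$ this happens while $u''/u'$ is large, so $\Box u\ge0$ on this piece.
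- It stays above $1+\delta$ up to $r_1+1$, and is proportional to $V_-$ from there on.

Thus $\Box u\ge0$ wherever $u\le1+\delta$. Put $v_-=v_0u$, where $v_0$ is small and $\Psi(\ell v_0)\ge1$ is a zero of $p$.

For $r\le r_1$ we have $k=0$, so $\mathcal B[v_-]=0$ *whatever the sign of $w$*. For $r\ge r_1$ and small $v_0$,
$$
\mathcal B[v_-]\le-v_0\Box u-\frac{kw}{2v_-^3}.
$$
It remains to consider the compact set $u\ge1+\delta$. By (7), $1/2\le d\ln\Psi/d\ln y\le1$. So on this set the phase $\nu\ln(1+\Psi^2)$ has advanced from its value at the zero by between $\nu\ln(1+\delta/2)$ and $\pi/2$. Hence $p\ge c\Psi^{-3}$ and $k\ge c\Psi'^{-4}$. This gives
$$
\mathcal B[v_-]\le Cv_0-\frac{c\,v_0^{-3}}{1+4\ln(N/v_0)},
$$
which is negative for $v_0\le v_*$, with $v_*$ independent of $\ell$. Successive positive zeros of $p$ have bounded ratio. For large $\ell$ we can therefore take $v_0\in[v_*/C,v_*]$. ∎

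**Backreaction.** Let $\xi=\mathrm{div}_0h-\frac12d\,\mathrm{tr}_0h$. In the trace-reversed form of (1), replace $R_{\mu\nu}$ by $R_{\mu\nu}-\nabla_{(\mu}\xi_{\nu)}$. The result is
$$
Lh=\mathcal S\equiv\mathcal Q(h)+4\,\partial_\mu\phi\,\partial_\nu\phi-8\nabla^\alpha\big[(P_{\mu\alpha\nu\beta}-\tfrac12g_{\mu\nu}P^\gamma{}_{\alpha\gamma\beta})\nabla^\beta F\big]. \tag{11}
$$
Here $L=-\Box_0-2\,\mathrm{Riem}_0$ is the Lichnerowicz operator, and the nonlinear remainder obeys $\|\mathcal Q\|_{0,4}\le C\|h\|_{2,1}^2$. Since $P$ is divergence free, only two derivatives of $h$ occur. The divergence form holds for $C^2$ metrics by approximation.

The next lemma is proved in Appendix B.

**Lemma 3.** *On admissible fields, $L$ and the operator $\Box_0$ on one-forms are isomorphisms from $\|\cdot\|_{2,1/2}$ to $\|\cdot\|_{0,5/2}$. Furthermore, in Cartesian components,*
$$
\|L^{-1}\mathcal S\|_{2,1}\le C\Big(\|\mathcal S\|_{0,3}+\sup_{r'>4}\Big|\int_{4<r<r'}\mathcal S_{\mu\nu}\,d^3x\Big|\Big). \tag{12}
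$$

The exact rate $1/r$ matters here: any slower decay of $h$ would spoil (10) inside the cloud.

Let $\psi_\pm=\Psi(\ell v_\pm)$ and $\bar\sigma(r)=\sigma(\ell/r)$. Since $k$ is bounded, $\sigma(\ell v)$ is comparable to $\bar\sigma$ for $v_-\le v\le v_+$. Likewise, $\bar\sigma$ varies by a bounded factor when $r$ doubles. Hence $\psi_+-\psi_-\le C\bar\sigma$.

Consider the set $\mathcal K$ of admissible pairs $(h,\psi)$ with
$$
\|h\|_{2,1}\le A\epsilon,\qquad\psi_-\le\psi\le\psi_+,\qquad r|\partial\psi|\le A_1\bar\sigma,
$$
where $A\epsilon\le\delta_0$. It is convex, and it is compact under locally uniform convergence of $h,\partial h,\partial^2h,\psi$. We define a map on $\mathcal K$ in two steps.

*The scalar step.* By (6), $\ell^4|wp'|\le Kr^{-2}$ between the barriers, for a constant $K$. Solve
$$
(-\Box+Kr^{-2})\tilde\psi=\ell^4wp(\psi)+Kr^{-2}\psi,\qquad\tilde\psi\to0\ \text{ at infinity}.
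$$
The right side is nondecreasing in $\psi$. Lemma 2 and the maximum principle therefore give a unique solution, with $\psi_-\le\tilde\psi\le\psi_+$.

By (6), both $\tilde\psi-\psi_+$ and $r^2\Box(\tilde\psi-\psi_+)$ are $O(\bar\sigma)$, with constants independent of $A$ and $A_1$. Interior gradient estimates give $r|\partial\tilde\psi|\le A_1\bar\sigma$ for a suitable $A_1$, which we now fix. Schauder estimates then bound the scaled $C^{1,1/2}$ norm of $r\,\partial\tilde\psi$ by $C\bar\sigma$.

Let $\tilde\phi,\tilde F$ be the fields corresponding to $\tilde\psi$. Using (6) and $\ell^2/\beta=\sqrt{12}\,\epsilon$, we find
$$
\|d\tilde\phi\otimes d\tilde\phi\|_{0,7/2}\le C\epsilon,\qquad
\|d\tilde F\|_{1,-1}\le\frac{C\lambda^2}{\beta\ell^2}\le C\epsilon. \tag{13}
$$

*The metric step.* Put $\tilde h=L^{-1}\mathcal S(h,\tilde\psi)$. By (13), the last term of (11) is $O(\epsilon)$ in $\|\cdot\|_{0,3}$. It is also the divergence of a tensor of size $\epsilon r^{-2}$. Its integral over a shell thus consists of boundary terms of size $\epsilon$ and the integral of connection terms of size $\epsilon r^{-4}$.

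So (12) gives $\|\tilde h\|_{2,1}\le C(\epsilon+A^2\epsilon^2)$, with $C$ independent of $A$. Take $A=2C$ and $\epsilon_0$ small. Then $(h,\psi)\mapsto(\tilde h,\tilde\psi)$ maps $\mathcal K$ into itself.

The map is continuous. Indeed, any limit point of the images of a convergent sequence solves the limiting linear problems, whose solutions are unique. The Schauder-Tychonoff theorem now gives a fixed point.

*Regularity and gauge.* Linearise the equations in $(h,\phi)$. The Gauss-Bonnet terms multiply second derivatives either by $\nabla\nabla F=O(\epsilon)$ or by $\lambda^2f'\,\mathrm{Riem}$. The latter is $O(\ell\beta^{-1/2}y^3p)=O(\sqrt\epsilon)$, since (6) implies $y^3p\le C$. This proves weak coupling. It also makes the gauge-fixed system strongly elliptic, so the fixed point is smooth [13].

The scalar equation and the Bianchi identity imply $\Box\xi_\mu+R_\mu{}^\nu\xi_\nu=0$. Schauder estimates give $\|\xi\|_{2,1/2}<\infty$. The operator is within $O(\epsilon)$ of the isomorphism $\Box_0$ of Lemma 3, so $\xi=0$. The fixed point therefore solves (1).

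**Physical properties.** *Mass and spin.* For each solution $R_{\mu\nu}=O(r^{-4})$, so the ADM mass exists. The bound on $h$ gives $M=1+O(\epsilon)$.

For $\zeta=\partial_\varphi$, consider the Noether two-form [16]
$$
\nabla^\mu\zeta^\nu+2(F-F_c)P^{\mu\nu\rho\sigma}\nabla_\rho\zeta_\sigma+4P^{\mu\nu\rho\sigma}\zeta_\rho\nabla_\sigma F,
$$
where $F_c$ is any constant. By (1) and $P^{\mu\nu\rho\sigma}R_{\lambda\nu\rho\sigma}=\frac14\mathcal G\delta^\mu_\lambda$, its divergence is proportional to $\zeta^\mu$. Its flux is thus the same through all spheres of constant $t$ and $r$.

At infinity the flux is the Komar integral for $J$. On $r=5$ we can choose $F_c$ so that $F-F_c=O(\epsilon)$, by (13). Hence $J=a+O(\epsilon)$, which completes (i).

*Entropy.* The Wald entropy is $S=A_H/4+\frac12\oint F\,R^{(2)}$, where $R^{(2)}$ is the scalar curvature of the horizon [2,16]. By (6), on the horizon
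$$
F=\lambda^2f(\infty)+O\big(\lambda^2\beta^{-1}\ell^{-2}\big)=\lambda^2f(\infty)+O(\epsilon).
$$
Since $\oint R^{(2)}=8\pi$, we obtain $S=S_{\rm Kerr}(M,J)+4\pi\lambda^2f(\infty)+O(\epsilon)$. As $\lambda^2f(\infty)$ is a fixed multiple of $\epsilon\lambda$, this proves (iii).

*Scalar charge.* The flat Laplacian of $\psi$ is $O(r^{-4})$, so $v_\infty=\lim rv$ exists and
$$
Q=\ell\,\Psi'(0)\,v_\infty/\sqrt\beta .
$$
We show that $v_\infty$ is close to $1$, whatever happens near the horizon.

Fix $r_3\ge r_1$. Let $\tilde v=H(v)$, where $H(0)=0$ and $H'(v)=[\Psi'(\ell v)/\Psi'(0)]^\gamma$. Then $\lim r\tilde v=v_\infty$, and (9) becomes
$$
-\Box\tilde v=kH'v^{-3}\big[w-(1-\gamma)v^2|\nabla v|^2\big]. \tag{14}
$$
By Lemma 1, we can give $H'(1/r_3)$ any fixed positive value, with $\gamma\to0$ as $\ell\to\infty$. Since $k$ is bounded, $\tilde v=[1+O(\gamma)]H'(1/r_3)\,v$ on $r=r_3$. Write $e_3=\epsilon+r_3^{-1/2}$.

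For the upper bound choose $H'(1/r_3)=1/(2N)$. Then $H'\le1$, and $\tilde v<V_+$ on $r=r_3$. Suppose $v_\infty>1$. For small $\delta>0$, the ratio $\tilde v/(V_++\delta)$ has an interior maximum $q$ on $r\ge r_3$, with $\liminf_{\delta\to0}q\ge v_\infty$. At that point
$$
-\Box\tilde v\ge-q\Box V_+>0,\qquad v\ge qV_+,\qquad|\nabla v|\ge q|\nabla V_+| .
$$
Equations (10) and (14) give $(1-\gamma)q^4\le1+Ce_3$.

For the lower bound choose $H'(1/r_3)=4/c_0$, where we may assume $c_0\le1$. Then $H'\ge1$, and $\tilde v>V_-$ on $r=r_3$. Suppose $v_\infty<1$. The ratio $\tilde v/(V_--\delta)$ has an interior minimum $q$ on $\{r\ge r_3,\ V_->\delta\}$, with $\limsup_{\delta\to0}q\le v_\infty$. The three inequalities above are reversed, with $V_-$ in place of $V_+$. They give $(1-\gamma)q^4\ge1-Ce_3$.

Since $r_3$ is arbitrary, $v_\infty=1+O(\epsilon)+o(1)$. With Lemma 1 this is (4), and Theorem 1 is proved. ∎

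**Universality and the spin selection effect.** Some restriction on the spin is necessary for (G).

**Theorem 2.** *There is $j_1<1$ such that, for each $a/m\in(j_1,1)$, there are $\delta_0,C>0$ with the following property. Consider a smooth admissible solution for (G), with $\beta\ge2$, $\phi>0$ and $\phi\to0$ at infinity. If $\|g-g_0\|_{2,1}\le\delta_0$ and $|\nabla F|\le r$, then*
$$
\frac m\lambda\ge\frac1{C\sqrt\beta},\qquad\frac Qm\le C\beta^{-1/4}\sqrt{\ln\beta}.
$$

*Proof.* Let $\vartheta$ be the decaying solution of $-\Box\vartheta=w$. This is the test field of the linear coupling, whose divergence at extremality is known, cf. [17]. We need its sign.

By (2), the average of $\Sigma w_0$ over $x$ is $-I'(r)$, where
$$
I(r)=\frac{r(r^2-a^2)}{3(r^2+a^2)^3}.
$$
On Kerr, the average of $\vartheta$ over $x$ at $r=r_+$ is therefore $\int_{r_+}^\infty[I(r_+)-I(r)]\,dr/\Delta$. For $a=1$ we have $I'(1)=1/12$. So, for $a$ near $1$, the integrand is at most $-c/(r-r_-)$ on an interval of fixed length starting at $r_+$. The rest of the integral stays bounded, and the average tends to $-\infty$ as $a\to1$.

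Choose $j_1$ so that this average is negative for $a>j_1$. By (10), with $V_+$ as a barrier, $h$ changes $\vartheta$ by $O(\delta_0)$. Thus $\vartheta<0$ somewhere if $\delta_0$ is small.

Put $\hat p(s)=p(\max\{s,1/\sqrt2\})$ and $Z(\psi)=\int_0^\psi ds/\hat p(s)$. Then $\hat p\ge p$ and $Z$ is convex, so
$$
-\Box Z(\psi)\le\ell^4w\,p/\hat p. \tag{15}
$$
Suppose $\psi\ge1/\sqrt2$ throughout $r\le r_1$. Then the right side of (15) is at most $\ell^4w$ everywhere. This gives $0<Z\le\ell^4\vartheta$, a contradiction. Hence $\psi<1/\sqrt2$ somewhere in $r\le r_1$.

Suppose next that $\psi\le1$ on the shell $r_1\le r\le2r_1$. Then $-\Box\psi\ge c\ell^4\psi$ there. Multiplying by $u^2/\psi$, with $u$ a fixed cutoff, and integrating gives $\ell\le C$.

Otherwise $\psi>1$ somewhere on the shell. Then $F$ varies by at least $c\lambda^2/\beta$ within $r\le2r_1$, and the hypothesis on $\nabla F$ bounds this variation. In either case $\lambda^2\le C\beta$.

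Now (10) and (15) give $Z\le C\ell^4/r$, so $\psi^2\le C\ln\beta$. Let $\bar\ell=C\beta^{1/4}\ge\max(\ell,r_1)$ and $y=\bar\ell/r$. For $r\ge\bar\ell$,
$$
-\Box[y(2-y)]\ge\bar\ell^{\,4}r^{-6}\ge-\Box\psi .
$$
The maximum principle gives $\psi\le C\sqrt{\ln\beta}\;\bar\ell/r$, which is the bound on $Q$. ∎

The two theorems identify the origin of spin selection in this regime. In the Gaussian model, SBHs with spin up to $3/5$ reach $M\sim\lambda/\beta$ and keep a nonzero $Q/M$ as $\beta\to\infty$. Near extremality, the region where $\mathcal G<0$ pulls the scalar off the plateau of $f$. Nodeless, weakly coupled solutions close to Kerr then require $M\gtrsim\lambda/\sqrt\beta$, and their charge tends to zero. For (M), the zeros of $f'$ hold the scalar on the plateau, and both the range $M\sim\lambda/\beta$ and the charge (4) survive at every subextremal spin.

These results are asymptotic in $\beta$. We have not computed $\epsilon_0$ or $\Lambda$, so we do not claim to cover the values of $\beta$ used in [2,7]. At fixed $\epsilon$, the growth of $Q/M$ for (M) is slow, of order $(\ln\beta)^{1/4}$. The behaviour of (G) for spins between $3/5$ and $j_1$ remains open, as does the dynamical stability of the solutions.

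**Appendix A: the Gaussian barrier.** Let $a\le3/5$, $s=a^2/r^2$ and $\mu=2/r$. Since $r\ge9/5$, we have $0\le T\le s\le1/9$ and $\mu\ge10s$. From (2),
$$
D\ln r=1-s,\qquad DT=2s-T(4+4\mu-6s),\qquad\Sigma|\nabla T|^2=4T[s-(\mu-s)T].
$$
Let $B=3/4-4T>0$ and $v=\sqrt B/r$. For $h=0$ and $k=1$ we have $-v^3\mathcal B=v^4\Box_0\ln v+w_0$. Hence
$$
\Theta\equiv-r^4\Sigma v^3\mathcal B=E-(1-s)B^2+4B[T(2+2\mu-3s)-s]-32T[s-(\mu-s)T].
$$
This is nondecreasing in $\mu$. Setting $\mu=10s$ gives
$$
\Theta\ge E-E_1+\big(\tfrac19-s\big)\big(\tfrac{39}{16}-29T-32T^2\big),\qquad
E_1=\tfrac56-\tfrac{137}9T+\tfrac{400}9T^2. \tag{16}
$$

Put $d=1/9-T$. At $T=1/9$ one has exactly $E=-0.28512$ and $E'=-5.62788$, while $E''>72$. On $[0,1/9]$,
$$
E'''=\frac{-2016+3672T-1008T^2+24T^3}{(1+T)^8}\le-1608\,(0.9)^8<-690 .
$$
Taylor's theorem gives $E\ge-0.286+5.62d+36d^2+115d^3$. Also $E_1\le-0.309+5.35d+44.5d^2$. Thus
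$$
E-E_1\ge0.023+d\,(0.27-8.5d+115d^2)\ge0.023,
$$
since the quadratic has negative discriminant.

In the last term of (16), the first factor lies in $[0,d]$ and the second is at least $29d-1.18$. The term is therefore at least $-1.18^2/116>-0.013$. So $\Theta>0.01$ and $\mathcal B<0$.

**Appendix B: proof of Lemma 3.** *Index.* Identify tensors for $g_0$ and $\hat g$ through $d\varphi-Wdt\mapsto d\tilde\varphi$. Up to sign, each operator becomes the connection Laplacian of $\hat g$, plus first and zeroth order terms with coefficients $O(r^{-2})$ and $O(r^{-3})$. These terms are compact between the stated spaces.

On admissible functions the Laplacian of $\hat g$ equals $\Box_0$, and $-\Box_0r^{-1/2}\ge cr^{-5/2}$ by (2). This barrier, Kato's inequality and Schauder estimates show that the connection Laplacian is an isomorphism. Both operators thus have index zero, and it suffices to prove injectivity.

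*One-forms.* Let $\xi$ be admissible with $\Box_0\xi=0$. We assume only $\xi=O(r^{1/2})$ and $\nabla\xi=O(r^{-1/2})$. Its divergence is harmonic and decays, so it vanishes. Since Kerr is Ricci flat, $d{*d\xi}=0$.

By symmetry, $*d\xi$ is a function times $dt\wedge d\varphi$. That function is constant, and it vanishes on the axis. Hence $\xi=du$, with $u$ harmonic, even in $x$ and $O(r^{3/2})$.

Put $b=\sqrt{1-a^2}$. By (2), the regular Legendre modes of $u$ are $P_l((r-1)/b)P_l(x)$, which grow as $r^l$. Only $l=0$ is allowed, so $\xi=0$.

*Symmetric tensors.* Let $Lh=0$. The linearised Bianchi identity gives $\Box_0\xi=0$. So $\xi=0$, and $h$ is a smooth linearised vacuum solution. We now follow [11]. Write an admissible metric as
$$
-\rho^2X^{-1}dt^2+X(d\varphi-Wdt)^2+g_2,
$$
with $g_2$ a metric in $(r,\theta)$. In vacuum the following standard facts hold, and so do their linearisations.

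- The function $\rho$ is $g_2$-harmonic, with a harmonic conjugate $z$.
- There is a twist potential $\chi$ with $d\chi=X^2\rho^{-1}{*_2}dW$.
- The pair $(X,\chi)$ is an axisymmetric harmonic map from flat $\mathbb R^3\setminus\{\rho=0\}$, with cylindrical coordinates $(\rho,z)$, to the hyperbolic plane $(dX^2+d\chi^2)/X^2$.
- This map determines $W$ and $g_2$ by quadratures.

Take $z$ and $\chi$ odd under the equatorial reflection. For Kerr, $z+i\rho=b\cosh(\eta+i\theta)$, where $r=1+b\cosh\eta$. Thus $z=\pm b$ at the poles of the horizon, while $|\chi|=4J$ on the axis.

Let $\dot g$ be a variation of the Kerr family at fixed $(t,r-r_+,\theta,\varphi)$. The map $(m,a)\mapsto(\sqrt{m^2-a^2},\,am)$ has nonzero Jacobian. We can therefore choose $\dot g$ so that $h-\dot g$ has $\delta z=0$ at the poles and $\delta\chi=0$ on the axis. For this difference, integration gives $\delta z=O(r^{1/2})$ and $\delta\chi=O(r^{3/2}\sin^4\theta)$.

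Define a vector field by
$$
Y^\eta+iY^\theta=\frac{\delta z+i\,\delta\rho}{b\sinh(\eta+i\theta)} .
$$
The numerator vanishes to second order at the poles, so $Y$ is Lipschitz, and it is smooth elsewhere. By reflection in $\eta$ and in $\theta$, it is tangent to the horizon and to the axis. Its length is $O(r^{1/2})$.

The perturbation $h-\dot g-\mathcal L_Yg_0$ leaves $\rho$ and $z$ unchanged, so it defines a Jacobi field of the harmonic map. The squared norm $(\delta X^2+\delta\chi^2)/X^2$ is bounded and tends to zero at infinity. It is subharmonic off the line $\rho=0$, since the target has negative curvature. A line has zero capacity in $\mathbb R^3$, so the norm vanishes. The constants in the quadratures vanish by decay. Hence $h=\dot g+\mathcal L_Yg_0$.

Near the equator of the horizon, $h$ and $\mathcal L_Yg_0$ are smooth on $\mathcal M$. So $\dot g$ changes neither $\kappa$ nor $\Omega_H$. The identities
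$$
\kappa^2+\Omega_H^2=\frac1{4r_+^2},\qquad\frac{\Omega_H}\kappa=\frac a{\sqrt{m^2-a^2}}
$$
then force $\dot g=0$. The gauge condition now says that $\Box_0Y=0$ weakly. Thus $Y$ is smooth, and it vanishes by the one-form case. So $h=0$.

*The estimate (12).* Normalise the bracket in (12) to one. The isomorphism gives $\|h\|_{2,1/2}\le C$. Cut $h$ off to the region $r\ge4$. Each Cartesian component is then the Newtonian potential of a source $\mathcal S'=\mathcal S+O(r^{-7/2})$. This source is $O(r^{-3})$, and its integrals over balls centred at the origin are bounded.

In $\int\mathcal S'(\mathbf y)|\mathbf x-\mathbf y|^{-1}d^3y$, the region $|\mathbf y|\ge|\mathbf x|/2$ contributes $O(1/|\mathbf x|)$. In the remaining region,
$$
|\mathbf x-\mathbf y|^{-1}=|\mathbf x|^{-1}+O(|\mathbf y|/|\mathbf x|^2),
$$
and both terms contribute $O(1/|\mathbf x|)$. So $h=O(1/r)$, and Schauder estimates give (12). ∎
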